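\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Rat}{\mathbb{Q}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\RC}{\mathbb{R}_{\mathrm{C}}}
\newcommand{\Bin}{\{0,1\}}
\newcommand{\Ter}{\{0,1,2\}}
\newcommand{\nil}{\langle\,\rangle}
\newcommand{\tv}[1]{[\![#1]\!]}
\newcommand{\Sh}{\mathcal{A}}
\newcommand{\IZF}{\mathrm{IZF}}
\newcommand{\WCC}{\mathrm{WCC}}
\newcommand{\EUC}{\mathrm{EUC}}
\newcommand{\CD}{\mathrm{CD}}
\newcommand{\COM}{\mathrm{COM}}
\newcommand{\MOD}{\mathrm{MOD}}
\newcommand{\CAN}{\mathrm{CAN}}
\newcommand{\FAN}{\mathrm{FAN}}
\newcommand{\MP}{\mathrm{MP}}
\newcommand{\LPO}{\mathrm{LPO}}
\newcommand{\LLPO}{\mathrm{LLPO}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
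\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\title{Weak countable choice and completeness of the Cauchy reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Weak countable choice ($\WCC$), due to Bridges, Richman, and Schuster,
provides a choice sequence for any sequence of inhabited sets of which
at most one fails to be a singleton. It follows from countable choice
and also from the law of excluded middle. Each of these two principles
makes the Cauchy reals complete and equal to the Dedekind reals, and it
has been open whether $\WCC$ does the same. We show that it does not,
and that it falls short by exactly one limit. Under $\WCC$, every
Dedekind real is the limit of a sequence of Cauchy reals, so the
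Dedekind reals are the Cauchy completion of the rationals. On the other
hand, $\WCC$ has a topological model in which some Dedekind real is not
Cauchy, the Cauchy reals are incomplete, and some Cauchy sequence has no
modulus. The positive result adapts a construction on the Cantor
discontinuum which Fujiwara and Kawai used for functions with continuous
moduli. It also shows that such functions extend from the Cauchy reals
to the Dedekind reals. Furthermore, $\WCC$ proves that both kinds of
reals are uncountable, although it does not prove the positive form of
Cantor's theorem.
\medskip

\noindent\textsl{Keywords:}
Constructive mathematics;
Weak countable choice;
Cauchy reals;
Cantor discontinuum;
Topological model\\[3pt]
\noindent\textsl{MSC2020:} 03F60; 03E70; 03E25; 26E40
\end{abstract}

\section{Introduction}\label{sec:Introduction}

In 1872, Cantor and Dedekind each published a construction of the real
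numbers, one by sequences and the other by cuts. The two constructions
agree in classical mathematics. They also agree in Bishop's constructive
mathematics~\cite{Bishop}, which accepts countable choice. Without
excluded middle and countable choice they come apart, since the
following statement fails in the sheaves over the real
line~\cite{FourmanHyland}:
\begin{description}
\item[($\CD$)] Every Dedekind real is a Cauchy real.
\end{description}
Here, a Cauchy real is the limit of a sequence of rationals with a
modulus of convergence. Lubarsky~\cite{Lubarsky} showed that
intuitionistic Zermelo--Fraenkel set theory ($\IZF$) does not prove
either of the following:
\begin{description}
\item[($\COM$)] The Cauchy reals are Cauchy complete.
\item[($\MOD$)] Every Cauchy sequence of rationals has a modulus.
\end{description}
Following a remark of Richman, he observes that these statements hold
both under countable choice and under classical logic, and he raises the
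question of how much choice they need~\cite[Section~7]{Lubarsky}.

The natural candidate is the \emph{weak countable choice} of Bridges,
Richman, and Schuster~\cite{BRS}, which was designed to be a common
consequence of countable choice and excluded middle:
\begin{description}
\item[($\WCC$)] Let $(A_n)_{n\in\Nat}$ be a sequence of inhabited sets
  such that $A_n$ or $A_m$ is a singleton whenever $n\neq m$. Then there
  is a sequence $(a_n)_{n\in\Nat}$ with $a_n\in A_n$ for all $n$.
\end{description}
They derive from it Bishop's lemma and the fundamental theorem of
algebra. Its effect on the construction of the reals has remained
unclear. The assertion that $\WCC$ implies $\CD$ circulated for a time
and was then removed from the nLab for lack of a proof~\cite{nForum}. We
know of no earlier proof or refutation of it, or of the corresponding
assertions for $\COM$ and $\MOD$.

In this paper, we settle these questions. The idea behind our positive
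results comes from the work of Fujiwara and Kawai~\cite{FK} on functions
with continuous moduli. Building on Loeb~\cite{Loeb} and on Bridges and
Diener~\cite{BridgesDiener}, they use a ternary representation of a real
$y\in[0,1]$ to select a point of the Cantor discontinuum next to $y$.
The selection is an operation on representations and does not respect
equality of reals. However, two representations of the same real can
only lead to the two ends of a single gap~\cite[Corollary~5.16]{FK}. The
representation is thus needed for at most one decision, and one decision
is what $\WCC$ supplies. In Section~\ref{sec:Schemes}, we use this to
carry out the construction for Dedekind reals, and we show that $\WCC$
implies the following:
\begin{quote}
Every Dedekind real is the limit of a sequence of Cauchy reals.
\end{quote}
Hence $\CD$ and $\COM$ are equivalent under $\WCC$. Moreover, the Cauchy
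completion of the rationals in the sense of Escard\'o and
Simpson~\cite{EscardoSimpson} is the whole Dedekind line. For the
corresponding completion in homotopy type theory, this was known under
excluded middle and under countable choice~\cite[Section~11.4]{HoTT}.
The same construction shows that every function with a continuous
modulus on the Cauchy reals of $[0,1]$ extends to the Dedekind reals.

Cantor's theorem raises a similar question. Blechschmidt and
Hutzler~\cite{BlechschmidtHutzler} proved it without choice for the
MacNeille reals, whereas Bauer and Hanson~\cite{BauerHanson} constructed
a topos in which the Dedekind reals are countable. In
Section~\ref{sec:Uncountability}, we show that $\WCC$ makes both the
Cauchy reals and the Dedekind reals uncountable. This should be compared
with the positive form of the theorem, which follows from countable
choice and from excluded middle:
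\begin{description}
\item[($\CAN$)] For every sequence of Cauchy reals, some real in $[0,1]$
  is apart from all of its terms.
\end{description}

Our negative result is that $\WCC$ implies none of $\CD$, $\COM$,
$\MOD$, and $\CAN$, even in the presence of the full fan theorem and
Markov's principle (Section~\ref{sec:Independence}). The counterexamples
are generic objects of the kind used in~\cite{FourmanHyland,Lubarsky}.
The new step is a change of topology which makes $\WCC$ true and
preserves the counterexamples. We show that $\WCC$, and indeed a stronger
principle, holds over \emph{any} space once all its nowhere dense sets
are declared closed (Section~\ref{sec:Models}). The resulting topology
is the $\alpha$-topology of Nj{\aa}stad~\cite{Njastad}. The same models
show that the construction of Section~\ref{sec:Schemes} is optimal
(Theorem~\ref{thm:Optimal}).

Sections~\ref{sec:Real}--\ref{sec:Uncountability} are carried out in
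$\IZF$, where unique choice and finite choice are available; any other
use of choice is stated. Sections~\ref{sec:Models}
and~\ref{sec:Independence} have $\mathrm{ZFC}$ as their metatheory.

\begin{notation}
We use $s,t,u$ for finite sequences, $\nil$ for the empty sequence, and
$|s|$ for the length of $s$. The one-step extensions of $s\in\Bin^*$ are
$s0$ and $s1$. The first $n$ terms of an infinite sequence $\gamma$ form
the sequence $\overline{\gamma}n$. For a real $x$, put
$\chi(x)=\max\{0,\min\{1,x\}\}$. Two reals are \emph{apart} if one is
less than the other.
\end{notation}

\section{Real numbers and choice principles}\label{sec:Real}

\subsection{Dedekind reals and Cauchy reals}

We write $\Real$ for the ordered field of Dedekind reals, and intervals
are taken in $\Real$. The following standard facts need no choice.
\begin{enumerate}
\item[(R1)] If $p<q$ are rationals and $y\in\Real$, then $p<y$ or $y<q$.
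\item[(R2)] $x\leq y$ means $\neg(y<x)$, and $x=y$ if and only if
  $x\leq y$ and $y\leq x$. Hence a weak inequality or an equation may be
  proved by finitely many case distinctions.
\item[(R3)] If a set of closed intervals has arbitrarily short members
  and any two members meet, then exactly one real lies in all of them.
  In particular, every Cauchy sequence in $\Real$ converges.
\end{enumerate}

\begin{definition}
A real $y\in\Real$ is a \emph{Cauchy real} if there is a sequence
$(q_n)_{n\in\Nat}$ of rationals such that $|y-q_n|\leq2^{-n}$ for all
$n$. The set of Cauchy reals is denoted by $\RC$. A set
$S\subseteq\Real$ is \emph{Cauchy complete} if $y\in S$ whenever there
is a sequence $(y_k)_{k\in\Nat}$ in $S$ with $|y-y_k|\leq2^{-k}$ for
all $k$.
\end{definition}

The set $\RC$ is a subring of $\Real$ containing $\Rat$. It is the usual
quotient of the set of rational Cauchy sequences with moduli. A sequence
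in $\RC$ is a function $\Nat\to\RC$, so it does not come with a sequence
of representatives.

\subsection{Eventually unique choice}

Our models validate the following strengthening of $\WCC$, which we call
\emph{eventually unique choice}:
\begin{description}
\item[($\EUC$)] Let $(A_n)_{n\in\Nat}$ be a sequence of inhabited sets
  such that
  \begin{equation}\label{eq:EUC}
    \neg\neg\exists m\,\forall n\geq m\,\forall a,b\in A_n\;
    \neg\neg(a=b).
  \end{equation}
  Then there is a sequence $(a_n)_{n\in\Nat}$ with $a_n\in A_n$ for
  all $n$.
\end{description}

\begin{lemma}\label{lem:EUC}
Each of countable choice and excluded middle implies $\EUC$, and $\EUC$
implies $\WCC$.
\end{lemma}
\begin{proof}
The case of countable choice is trivial. Under excluded middle,
\eqref{eq:EUC} says that all but finitely many $A_n$ are singletons, so
finite choice and unique choice suffice.

Let $(A_n)_{n\in\Nat}$ satisfy the hypothesis of $\WCC$, and suppose
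that no $m$ is as in \eqref{eq:EUC}. If $a,b\in A_n$ and $\neg(a=b)$,
then $A_{n'}$ is a singleton for every $n'>n$, so $m=n+1$ would do.
Hence $\neg\neg(a=b)$ for all $n$ and all $a,b\in A_n$. Then $m=0$ would
do, a contradiction. This proves \eqref{eq:EUC}.
\end{proof}

\begin{remark}
The phrase ``at most one $A_n$ is not a singleton'' can also be read as
follows: if $n\neq m$, $a,b\in A_n$, and $a',b'\in A_m$, then $a=b$ or
$a'=b'$. The proof above shows that $\EUC$ implies this version of
$\WCC$ too.
\end{remark}

\section{Cantor schemes}\label{sec:Schemes}

We extend the construction of \cite[Section~5.3]{FK} in two ways. The
real is given by a cut, and the position of the gaps may vary. Only
$\WCC$ for subsets of $\Bin$ is used in this section.

\subsection{Paths determined by Dedekind reals}

\begin{definition}
A \emph{Cantor scheme} is a family of intervals $C_s=[a_s,b_s]$
$(s\in\Bin^*)$ with rational endpoints such that $C_{\nil}=[0,1]$ and
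\[
  a_s=a_{s0}<b_{s0}<a_{s1}<b_{s1}=b_s,
  \qquad
  b_s-a_s\leq(2/3)^{|s|}.
\]
Its \emph{gaps} are the open intervals $G_s=(b_{s0},a_{s1})$. Define
open intervals $J_s=(l_s,r_s)$ by
\[
  J_{\nil}=(-1,2),\qquad
  J_{s0}=(l_s,a_{s1}),\qquad
  J_{s1}=(b_{s0},r_s).
\]
For $\gamma\in\Bin^{\Nat}$, let $\kappa(\gamma)$ be the real lying in
every $C_{\overline{\gamma}n}$.
\end{definition}

Note that $\kappa(\gamma)$ is a Cauchy real. By induction,
$C_s\subseteq J_s$, and hence $J_{s0},J_{s1}\subseteq J_s$. By (R1), we
have $J_s=J_{s0}\cup J_{s1}$. The \emph{middle-third scheme} is the one
in which each $G_s$ is the middle third of $C_s$.

\begin{lemma}\label{lem:Geometry}
Every Cantor scheme has the following properties.
\begin{enumerate}
\item\label{it:Gaps} If $s\neq t$, the closures of $G_s$ and $G_t$ are
  disjoint.
\item\label{it:Order} If $|t|=|s|$ and $t$ precedes $s$
  lexicographically, then $b_t\leq l_s$ and $r_t\leq a_s$.
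\item\label{it:Outside} If $y\in J_s\cap[0,1]$ and $y<a_s$, then
  $(l_s,a_s)$ is a gap containing $y$. If instead $y>b_s$, then
  $(b_s,r_s)$ is a gap containing $y$.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{it:Gaps}. The closure of $G_t$ lies in the interior of $C_t$. If
$t$ properly extends $s$, it thus lies in the interior of $C_{s0}$ or of
$C_{s1}$, and these miss the closure of $G_s$. If $s$ and $t$ are
incomparable, then $C_s$ and $C_t$ are disjoint.
\smallskip

\noindent\ref{it:Order}. Let $u$ be the longest common initial segment
of $t$ and $s$. Then $b_t\leq b_{u0}=l_{u1}\leq l_s$ and
$r_t\leq r_{u0}=a_{u1}\leq a_s$.
\smallskip

\noindent\ref{it:Outside}. If $y<a_s$, then $a_s>0$, so $s$ consists of
some $u1$ followed by zeros. Then $(l_s,a_s)=G_u$. The other case is
symmetric.
\end{proof}

For a real with a ternary representation and for the middle-third
scheme, the next proposition is contained in \cite[Lemma~5.13]{FK}. It
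is also close to Bishop's lemma as treated in \cite{BRS}.

\begin{proposition}\label{prop:Path}
Assume $\WCC$. For every Cantor scheme and every $y\in[0,1]$, there is
$\gamma\in\Bin^{\Nat}$ such that $y\in J_{\overline{\gamma}n}$ for
all $n$.
\end{proposition}
\begin{proof}
For $s\in\Bin^*$, put
\[
  A_s=\{0\mid y<a_{s1}\}\cup\{1\mid y>b_{s0}\},
\]
which is inhabited by (R1). Let $s\neq t$. By
Lemma~\ref{lem:Geometry}(\ref{it:Gaps}), we may assume $a_{s1}<b_{t0}$.
Then $y>a_{s1}$ or $y<b_{t0}$. In the first case $A_s=\{1\}$, and in the
second $A_t=\{0\}$. Since $\Bin^*$ is in bijection with $\Nat$, $\WCC$
yields $e\colon\Bin^*\to\Bin$ with $e(s)\in A_s$ for all $s$. Define
$\gamma(n)=e(\overline{\gamma}n)$ by recursion. If $y\in J_s$ and
$i\in A_s$, then $y\in J_{si}$, so the claim follows by induction.
\end{proof}

As a first application, consider the Heine--Borel theorem: every set of
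open rational intervals covering $[0,1]$ has a finite subcover. The
\emph{fan theorem} ($\FAN$) states that if every $\gamma\in\Bin^{\Nat}$
has an initial segment in a set $B\subseteq\Bin^*$, then such segments
can be found below a common bound. Moerdijk~\cite{Moerdijk} showed that
the former does not imply the latter in the absence of choice.

\begin{corollary}\label{cor:HB}
Under $\WCC$, the Heine--Borel theorem implies $\FAN$.
\end{corollary}
\begin{proof}
Let $B$ be as above, and use the middle-third scheme. The intervals
$J_s$ $(s\in B)$ cover $[0,1]$ by Proposition~\ref{prop:Path}, so
finitely many of them do, say $J_{s_1},\dots,J_{s_m}$. Each
$\kappa(\gamma)$ lies in some $J_{s_i}$, and then $\gamma$ extends $s_i$
by Lemma~\ref{lem:Geometry}(\ref{it:Order}). Thus $\max_i|s_i|$ is a
common bound.
\end{proof}

\subsection{Completion of the Cauchy reals}

In this subsection, we use the middle-third scheme. For $y\in[0,1]$ and
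$s\in\Bin^*$, put
\[
  c_m(y)=2^{-m}\sum_{u\in\Bin^m}\chi\bigl(3^m(y-a_u)\bigr),
  \qquad
  d_s=\sum_{i<|s|}s_i2^{-(i+1)}.
\]
Let $y\in J_s$ and $m\geq n=|s|$. By
Lemma~\ref{lem:Geometry}(\ref{it:Order}), the term of $c_m(y)$ indexed
by $u$ is $1$ if the first $n$ digits of $u$ precede $s$, and it is $0$
if they follow $s$. Hence
\begin{equation}\label{eq:Staircase}
  y\in J_s\;\rightarrow\;d_s\leq c_m(y)\leq d_s+2^{-n}.
\end{equation}
For each $n$, the intervals $J_s$ with $|s|=n$ cover $[0,1]$. Thus
$|c_m(y)-c_n(y)|\leq2^{-n}$ for $m\geq n$, and
$c(y)=\lim_m c_m(y)$ defines a function $c\colon[0,1]\to[0,1]$ with
$c(0)=0$ and $c(1)=1$. This is Cantor's staircase function, and no
choice is involved in its definition.

\begin{lemma}\label{lem:Staircase}
Under $\WCC$, we have $c(y)\in\RC$ for every $y\in[0,1]$.
\end{lemma}
\begin{proof}
Take $\gamma$ as in Proposition~\ref{prop:Path}. By
\eqref{eq:Staircase}, $|c(y)-d_{\overline{\gamma}n}|\leq2^{-n}$ for
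all $n$.
\end{proof}

\begin{theorem}\label{thm:Limit}
Assume $\WCC$. For every $y\in\Real$, there is a sequence
$(y_k)_{k\in\Nat}$ in $\RC$ such that $|y-y_k|\leq2^{-k}$ for all $k$.
\end{theorem}
\begin{proof}
First let $y\in[0,1]$, and define
\[
  y_k=2^{-k}\sum_{i<2^k}c\bigl(\chi(2^ky-i)\bigr).
\]
This formula gives a sequence in $\Real$. Each term lies in $\RC$ by
Lemma~\ref{lem:Staircase}, because $\RC$ is a ring containing $\Rat$. We
also have
\[
  y=2^{-k}\sum_{i<2^k}\chi(2^ky-i).
\]
The $i$-th summands of the two sums lie in $[0,1]$, and they are equal
if $2^ky-i\leq0$ or $2^ky-i\geq1$. At most one $i$ satisfies
$0<2^ky-i<1$. Therefore $|y-y_k|\leq2^{-k}$ by (R2).

For an arbitrary $y$, take an integer $m$ with $m<y<m+2$. If
$(z_k)_{k\in\Nat}$ is the sequence obtained above for $(y-m)/2$, then
$y_k=m+2z_{k+1}$ is as required.
\end{proof}

\begin{corollary}\label{cor:Completion}
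Under $\WCC$, the only Cauchy complete subset of $\Real$ containing
$\Rat$ is $\Real$ itself. In particular, $\CD$ and $\COM$ are
equivalent.
\end{corollary}
\begin{proof}
Such a subset contains $\RC$ by definition, and hence it contains
$\Real$ by Theorem~\ref{thm:Limit}.
\end{proof}

\begin{remark}
The proofs above can be read in homotopy type theory, with existence
propositionally truncated. There, the higher inductive Cauchy reals are
Cauchy complete and embed in the Dedekind reals as an ordered
field~\cite[Sections~11.3 and~11.4]{HoTT}. Thus $\WCC$ makes this
embedding an equivalence.
\end{remark}

\subsection{Functions with continuous moduli}

The freedom in placing the gaps gives the following.

\begin{lemma}\label{lem:Cover}
Assume $\WCC$. If a sequence $(K_i)_{i\in\Nat}$ of open rational
intervals covers $\RC\cap[0,1]$, then it covers $[0,1]$.
\end{lemma}
\begin{proof}
Define a Cantor scheme by recursion. Given $C_s$, let $i$ be least such
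that $K_i$ contains the midpoint of $C_s$. Let $G_s$ be the interval of
radius $2^{-j}$ around this midpoint, where $j$ is least such that the
closure of $G_s$ lies in $K_i$ and in the interior of $C_s$. Every gap
of this scheme is contained in some $K_i$.

Let $y\in[0,1]$, and take $\gamma$ as in Proposition~\ref{prop:Path}.
The Cauchy real $\kappa(\gamma)$ lies in some $K_i=(p,q)$, so
$p<a_s<b_s<q$ for some initial segment $s$ of $\gamma$. By (R1), we have
$y<a_s$, or $y>b_s$, or $y\in K_i$. In the first two cases, $y$ lies in
a gap by Lemma~\ref{lem:Geometry}(\ref{it:Outside}).
\end{proof}

The ternary representation of \cite[Section~4]{FK} is the map
\[
  \Phi(\beta)=\frac12+\sum_{i\in\Nat}(\beta(i)-1)2^{-(i+2)}
  \qquad(\beta\in\Ter^{\Nat}).
\]
Its image is $\RC\cap[0,1]$ by \cite[Proposition~4.3]{FK}. We use the
ternary form of the notion of continuous modulus
\cite[Definition~5.2 and Proposition~5.3]{FK}.

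\begin{definition}
A \emph{continuous modulus} of $f\colon\RC\cap[0,1]\to\Real$ is a
sequence of pointwise continuous functions
$g_k\colon\Ter^{\Nat}\to\Nat$ such that
\[
  |\Phi(\beta)-x|\leq2^{-g_k(\beta)}\;\rightarrow\;
  |f(\Phi(\beta))-f(x)|\leq2^{-k}
\]
for all $k\in\Nat$, $\beta\in\Ter^{\Nat}$, and $x\in\RC\cap[0,1]$.
\end{definition}

\begin{theorem}\label{thm:Extension}
Under $\WCC$, every $f\colon\RC\cap[0,1]\to\Real$ with a continuous
modulus has a unique pointwise continuous extension to $[0,1]$.
\end{theorem}
\begin{proof}
For $s\in\Ter^*$, let $\breve{s}$ be $s$ followed by infinitely many
$1$s, so that $p_s=\Phi(\breve{s})$ is rational. Let $K_{k,s}$ be the
open interval with centre $p_s$ and radius $2^{-g_k(\breve{s})}$. Fix
$k$ and $\beta$. If $s$ is a long enough initial segment of $\beta$,
then $g_k(\breve{s})=g_k(\beta)$ by continuity, and
$|\Phi(\beta)-p_s|\leq2^{-|s|}<2^{-g_k(\beta)}$. Hence, for each $k$,
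the intervals $K_{k,s}$ cover $\RC\cap[0,1]$. By Lemma~\ref{lem:Cover},
they cover $[0,1]$.

For $y\in[0,1]$, consider the intervals
$[f(p_s)-2^{-k},f(p_s)+2^{-k}]$ such that $y\in K_{k,s}$. Arbitrarily
short ones occur. Any two of them meet, because the corresponding
intervals $K_{k,s}$ share a rational $q\in[0,1]$, and both contain
$f(q)$. Let $\bar f(y)$ be the real given by (R3). If $y\in\RC$, then
$f(y)$ lies in all these intervals, so $\bar f(y)=f(y)$. On
$K_{k,s}\cap[0,1]$, the function $\bar f$ varies by at most $2^{-k+1}$,
so it is pointwise continuous. It is unique since the rationals are
dense.
\end{proof}

\section{Uncountability of the real numbers}\label{sec:Uncountability}

We recall three principles for binary sequences $\lambda$ and $\mu$.
The principle $\LPO$ says that $\lambda$ is zero or contains a $1$. The
principle $\LLPO$ says that if $\lambda$ and $\mu$ do not both contain a
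$1$, then one of them is zero. Markov's principle $\MP$ says that if
$\lambda$ is not zero, then it contains a $1$. The following lemma is
essentially from \cite{BRS}.

\begin{lemma}\label{lem:Positive}
Assume $\WCC$. For every $y\in\Real$, there is a binary sequence which
contains a $1$ if and only if $y>0$.
\end{lemma}
\begin{proof}
The sets $A_n=\{0\mid y<2\cdot4^{-n}\}\cup\{1\mid y>4^{-n}\}$ are
inhabited. If $n<m$, then $y<4^{-n}$ or $y>2\cdot4^{-m}$, so $A_n=\{0\}$
or $A_m=\{1\}$. Any choice sequence has the required property.
\end{proof}

\begin{proposition}\label{prop:LLPO}
$\WCC$ and $\LLPO$ together imply $\CD$.
\end{proposition}
\begin{proof}
It suffices to treat $y\in[0,1]$. For $q\in\Rat$, put
$A_q=\{0\mid y\leq q\}\cup\{1\mid y\geq q\}$. This set is inhabited, by
$\LLPO$ and Lemma~\ref{lem:Positive} applied to $y-q$ and $q-y$. If
$p<q$, then $y>p$ or $y<q$, so $A_p$ or $A_q$ is a singleton. A choice
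function for $(A_q)_{q\in\Rat}$ yields a binary expansion of $y$ by
bisection.
\end{proof}

The first half of the next proof is a variant of Ishihara's
tricks~\cite{Ishihara}.

\begin{theorem}\label{thm:Uncountable}
Assume $\WCC$. No sequence in $\Real$ has every Cauchy real among its
terms. In particular, neither $\RC$ nor $\Real$ is countable.
\end{theorem}
\begin{proof}
Suppose that $(x_i)_{i\in\Nat}$ is such a sequence. We first derive
$\LPO$. Let $\lambda$ be a binary sequence; we may assume that it
contains at most one $1$. Put $A_n=\{0\}$ if $\lambda_n=0$. If
$\lambda_n=1$, let $A_n$ be the set of rationals in $[0,2^{-n}]$ which
are apart from $x_0,\dots,x_n$. By (R1), any real is apart from all
points of the left third or from all points of the right third of a
given rational interval. Applying this $n+1$ times shows that $A_n$ is
inhabited.

By $\WCC$, there is a sequence $(q_n)_{n\in\Nat}$ with $q_n\in A_n$.
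Since $0\leq q_n\leq2^{-n}$, the sum $y=\sum_nq_n$ is a Cauchy real, so
$y=x_i$ for some $i$. If $\lambda_n=1$ and $n\geq i$, then $y=q_n$ is
apart from $x_i$, which is absurd. Hence $\lambda_n=0$ for all
$n\geq i$, and inspecting the first $i$ terms decides whether $\lambda$
contains a $1$. This proves $\LPO$.

By Lemma~\ref{lem:Positive}, the order of $\Real$ is now decidable. Put
$I_0=[0,1]$. Let $I_{n+1}$ be the closed left third of $I_n$ if $x_n$
exceeds the midpoint of $I_n$, and the closed right third otherwise. The
common point of these intervals is a Cauchy real apart from every $x_n$,
a contradiction.
\end{proof}

\section{Topological models of weak countable choice}\label{sec:Models}

\subsection{Topological models}

For a topological space $Z$, the \emph{model over $Z$} is the
Heyting-valued universe over the lattice of open subsets of $Z$. The
truth value of a sentence $\varphi$ is an open set $\tv{\varphi}$, and
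$\varphi$ is \emph{valid} if $\tv{\varphi}=Z$. We rely on the following
facts; see Grayson~\cite{Grayson}, Fourman and
Hyland~\cite{FourmanHyland}, and Troelstra and van
Dalen~\cite[Chapter~15]{TvD}.
\begin{enumerate}
\item[(T1)] The theorems of $\IZF+\FAN$ are valid. Excluded middle holds
  at every isolated point of $Z$.
\item[(T2)] The Dedekind reals over an open set $O$ are the continuous
  functions $O\to\Real$. The rationals over $O$ are the locally constant
  functions $O\to\Rat$. A sequence of reals or rationals over $O$ is a
  sequence of such functions. The field and lattice operations are
  computed pointwise, and $\tv{x<y}=\{p\in O\mid x(p)<y(p)\}$.
\item[(T3)] Let $A$ be a name. The names $a$ with
  $O\subseteq\tv{a\in A}$, where $a$ and $b$ are identified if
  $O\subseteq\tv{a=b}$, are the sections over $O$ of a sheaf on $Z$. Its
  stalk at $p$ is inhabited if and only if
  $p\in\tv{\exists a\,(a\in A)}$.
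\end{enumerate}
Suppose that $(A_n)_{n\in\Nat}$ is a sequence of sets in the model, with
associated sheaves $\Sh_n$. If every $\Sh_n$ has a section over one and
the same open set $W$, then these sections form a choice sequence over
$W$. To verify a countable choice principle, it therefore suffices to
find such a neighbourhood $W$ of each point at which its hypothesis
holds.

\subsection{The $\alpha$-topology}

Let $X$ be any topological space. The words \emph{open}, \emph{dense},
and \emph{nowhere dense} will always refer to its given topology.

\begin{definition}[Nj{\aa}stad~\cite{Njastad}]
A subset of $X$ is \emph{$\alpha$-open} if it has the form
$V\setminus N$ with $V$ open and $N$ nowhere dense. These sets form a
topology, and the resulting space is denoted by $X_\alpha$.
\end{definition}

Removing a nowhere dense set from an $\alpha$-open set leaves an
$\alpha$-open set.

\begin{lemma}\label{lem:Alpha}
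\leavevmode
\begin{enumerate}
\item\label{it:Interior} Every nonempty $\alpha$-open set contains a
  nonempty open set.
\item\label{it:Dense} If $O'\subseteq O$ are $\alpha$-open and $O'$
  meets every nonempty open subset of $O$, then $O\setminus O'$ is
  nowhere dense.
\item\label{it:Continuous} If $V$ is open and $f\colon V\to\Real$ is
  continuous for the $\alpha$-topology, then $f$ is continuous. The same
  holds for maps into the discrete space $\Rat$.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{it:Interior}. If $V\setminus N$ is nonempty, so is
$V\setminus\overline{N}$.
\smallskip

\noindent\ref{it:Dense}. Write $O=V\setminus N$ and
$O'=V'\setminus N'$. Every nonempty open subset of $V$ contains a
nonempty open subset of $O$, so it meets $V'$. Thus
$O\setminus O'\subseteq(\overline{V'}\setminus V')\cup N'$.
\smallskip

\noindent\ref{it:Continuous}. Let $p\in V$ and $\varepsilon>0$. Choose
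$V'\setminus N\ni p$, with $V'\subseteq V$ open, on which
$|f-f(p)|<\varepsilon$. By item~\ref{it:Interior}, every $\alpha$-open
neighbourhood of a point $q\in V'$ meets $V'\setminus N$. Hence
$|f(q)-f(p)|\leq\varepsilon$ for all $q\in V'$. For the second claim,
compose with an injection $\Rat\to\Nat\subseteq\Real$.
\end{proof}

Call two local sections of a sheaf on $X_\alpha$ \emph{almost equal} if
the points of their common domain at which their germs differ form a
nowhere dense set.

\begin{lemma}\label{lem:Extend}
Let $D\subseteq O$ be $\alpha$-open sets with $O\setminus D$ nowhere
dense, and let $a$ be a section over $D$ of a sheaf on $O$. Suppose that
for each $q\in O\setminus D$, some section $b_q$ over an $\alpha$-open
neighbourhood $O_q\subseteq O$ of $q$ is almost equal to $a$. Then $a$
extends to $O$.
\end{lemma}
\begin{proof}
Let $E_q\subseteq O_q\cap D$ be the set on which $a$ and $b_q$ differ.
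Remove from $O_q$ the nowhere dense set
$\bigl(E_q\cup(O\setminus D)\bigr)\setminus\{q\}$. What remains is an
$\alpha$-open neighbourhood of $q$ contained in $D\cup\{q\}$, and $b_q$
agrees with $a$ on its intersection with $D$. Two such neighbourhoods,
for distinct points $q$, meet only inside $D$. Hence $a$ and the
restrictions of the $b_q$ are compatible, and they glue to a section
over $O$.
\end{proof}

\begin{proposition}\label{prop:Sections}
Let $U$ be $\alpha$-open, and let $\Sh_n$ $(n\in\Nat)$ be sheaves on $U$
for the $\alpha$-topology, all of whose stalks are inhabited. Suppose
that:
\begin{enumerate}
\item[$(*)$] every nonempty open set $V\subseteq U$ contains a nonempty
  open set $B$ such that, for all but finitely many $n$, any two
  sections of $\Sh_n$ over $\alpha$-open subsets of $B$ are almost
  equal.
\end{enumerate}
Then every $p\in U$ has an $\alpha$-open neighbourhood over which every
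$\Sh_n$ has a section.
\end{proposition}
\begin{proof}
For each $n$, fix a section $b_n$ of $\Sh_n$ over an $\alpha$-open
neighbourhood $O_n\subseteq U$ of $p$. Call a nonempty open set
$B\subseteq U$ \emph{good} if, for every $n$, some section of $\Sh_n$
over $B$ is almost equal to $b_n$.

We first show that every nonempty open $V\subseteq U$ contains a good
set. Take $B\subseteq V$ as in $(*)$, and let $m$ be such that the
property in $(*)$ holds for all $n\geq m$. This property passes to open
subsets of $B$.
\smallskip

\noindent\emph{Indices $n<m$}: If $B$ meets $O_n$, shrink $B$ to a
nonempty open subset of $O_n$ by
Lemma~\ref{lem:Alpha}(\ref{it:Interior}), and use the section $b_n$.
Otherwise, shrink $B$ to a nonempty open set over which $\Sh_n$ has a
section; this section is vacuously almost equal to $b_n$. Only finitely
many steps are needed, and we keep the name $B$ for the result.
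\smallskip

\noindent\emph{Indices $n\geq m$}: Choose a maximal disjoint family of
nonempty open subsets of $B$ over which $\Sh_n$ has sections. Its union
is dense in $B$ by Lemma~\ref{lem:Alpha}(\ref{it:Interior}), and $\Sh_n$
has a section over this union. By $(*)$ and Lemma~\ref{lem:Extend}, the
section extends to $B$. The extension is almost equal to $b_n$, again by
$(*)$. No shrinking of $B$ is needed for these indices, so $B$ is good.
\smallskip

Now let $D$ be the union of a maximal disjoint family of good sets. Then
$D$ meets every nonempty open subset of $U$, so $U\setminus D$ is
nowhere dense by Lemma~\ref{lem:Alpha}(\ref{it:Dense}). Consequently,
$W=D\cup\{p\}$ is $\alpha$-open. For each $n$, the sections over the
good sets glue to a section $a_n$ of $\Sh_n$ over $D$. A union of
nowhere dense sets lying in pairwise disjoint open sets is nowhere
dense, so $a_n$ is almost equal to $b_n$. By Lemma~\ref{lem:Extend},
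$a_n$ extends to $W$.
\end{proof}

\begin{theorem}\label{thm:Model}
For every topological space $X$, the model over $X_\alpha$ validates
$\EUC$, and hence $\WCC$.
\end{theorem}
\begin{proof}
Let $U$ be the truth value of the hypothesis of $\EUC$ for a name
$(A_n)_{n\in\Nat}$. The associated sheaves have inhabited stalks on $U$,
so it suffices to verify $(*)$. Let $V\subseteq U$ be nonempty and open.
By \eqref{eq:EUC}, there is $m$ such that $V$ meets
\[
  \tv{\forall n\geq m\,\forall a,b\in A_n\;\neg\neg(a=b)}.
\]
Let $B$ be a nonempty open subset of the intersection. If $n\geq m$ and
$a,b$ are sections of $\Sh_n$ with common domain $O\subseteq B$, then
$O\subseteq\tv{\neg\neg(a=b)}$. Thus $\tv{a=b}$ meets every nonempty
open subset of $O$. By Lemma~\ref{lem:Alpha}(\ref{it:Dense}), $a$ and
$b$ are almost equal.
\end{proof}

\subsection{Markov's principle}

To obtain $\MP$ as well, we attach an isolated point to every point of
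$X_\alpha$. Let $X^+$ be the set $X\times\Bin$ whose open sets are
\[
  (O\times\{0\})\cup(S\times\{1\}),
  \qquad\text{where $O$ is $\alpha$-open and $O\subseteq S\subseteq X$.}
\]
Each point $(p,1)$ is isolated. The sets $O\times\Bin$, with $O\ni p$
$\alpha$-open, form a neighbourhood base at $(p,0)$. The projection
$X^+\to X_\alpha$ is continuous, and the subspace $X\times\{0\}$ is a
copy of $X_\alpha$.

\begin{proposition}\label{prop:MP}
The model over $X^+$ validates $\WCC$ and $\MP$.
\end{proposition}
\begin{proof}
Both principles hold at the isolated points by (T1), so consider a point
$(p,0)$.

Suppose that the hypothesis of $\MP$ for $\lambda$ holds at $(p,0)$.
Then it holds at $(p,1)$, so $(p,1)\in\tv{\lambda_n=1}$ for some $n$. It
follows that $(p,0)\notin\tv{\lambda_n=0}$, and hence
$(p,0)\in\tv{\lambda_n=1}$.

Suppose that the hypothesis of $\WCC$ for $(A_n)_{n\in\Nat}$ holds on
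$U\times\Bin$, where $U\ni p$ is $\alpha$-open. The assignments
$O\mapsto\Sh_n(O\times\Bin)$ are sheaves on $U$ with inhabited stalks.
Put
\[
  S_n=\{q\in U\mid(q,0)\in\tv{A_n\text{ is a singleton}}\}.
\]
These sets are $\alpha$-open, $S_n\cup S_m=U$ for $n\neq m$, and any two
sections of the $n$-th sheaf agree on $S_n$. Let $V\subseteq U$ be
nonempty and open. If some $V\setminus S_n$ contains a nonempty open set
$B$, then $B\subseteq S_m$ for all $m>n$. Otherwise, every
$V\setminus S_n$ is nowhere dense by
Lemma~\ref{lem:Alpha}(\ref{it:Dense}), and we put $B=V$. In both cases,
$B$ is as in $(*)$. Proposition~\ref{prop:Sections} now gives a choice
sequence over a neighbourhood $W\times\Bin$ of $(p,0)$.
\end{proof}

\section{Independence of completeness}\label{sec:Independence}

Let $P$ be the set of convergent sequences of rationals, with the
topology whose basic open sets are
\[
  N(r,m,\varepsilon)
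  =\Bigl\{r'\in P\Bigm|\overline{r'}m=\overline{r}m\text{ and }
    \sup_n|r'_n-r_n|<\varepsilon\Bigr\}.
\]
This is a variant of the space used by Lubarsky~\cite{Lubarsky} against
$\MOD$. The proof of the next lemma follows Erd\H{o}s's argument about
clopen sets of rational points in Hilbert space~\cite{Erdos}.

\begin{lemma}\label{lem:Erdos}
Let $\delta>0$, and let $h\colon N(r,m,2\delta)\to\Rat$ be locally
constant. Then there is $r'\in N(r,m,2\delta)$ such that $h(r')=h(r)$
and $\lim r'=\lim r+\delta$.
\end{lemma}
\begin{proof}
The set $W=h^{-1}(h(r))$ is clopen in $N(r,m,2\delta)$. Let $e^j$ be the
sequence which is $0$ at indices below $m+j$ and $1$ from there on. Put
$r^0=r$ and $t_0=0$. Given $r^j\in W$ and $t_j\leq\delta$, the set
\[
  H_j=\{d\in\Rat\mid0\leq d\leq\delta-t_j\text{ and }r^j+de^j\in W\}
\]
contains $0$. Choose $d_j\in H_j$ with $d_j\geq\frac12\sup H_j$, and put
$r^{j+1}=r^j+d_je^j$ and $t_{j+1}=t_j+d_j$.

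Let $t=\lim_jt_j\leq\delta$ and $r'=r+\sum_jd_je^j$. Each term of $r'$
is a finite sum of rationals, $\lim r'=\lim r+t$, and
$r'\in N(r,m,2\delta)$. The sequence $r^j$ agrees with $r'$ below $m+j$
and differs from it by at most $t-t_j$ elsewhere. Thus $r^j\to r'$ in
$P$, and so $r'\in W$.

Suppose that $t<\delta$. Choose $m'$ and a rational $\varepsilon$ with
$0<\varepsilon\leq\delta-t$ and $N(r',m',2\varepsilon)\subseteq W$. For
all large $j$, we have $r^j+\varepsilon e^j\in N(r',m',2\varepsilon)$,
so $\varepsilon\in H_j$ and $d_j\geq\varepsilon/2$. This contradicts the
convergence of $\sum_jd_j$. Hence $t=\delta$.
\end{proof}

From now on, let $X=[0,1]^{\Nat}\times P$. For $(x,r)\in X$, put
\[
  \xi_n(x,r)=x_n,\qquad\rho_n(x,r)=r_n,\qquad L(x,r)=\lim r.
\]
The functions $\xi_n$ and $L$ are continuous, and the $\rho_n$ are
locally constant. By (T2), they define reals and rationals in the model
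over $X_\alpha$ and, after composition with the projection, in the model
over $X^+$.

In both models, $(\rho_n)_{n\in\Nat}$ is a Cauchy sequence with limit
$L$. Indeed, suppose that $|r_n-\lim r|\leq\varepsilon$ for all
$n\geq m$. Then $|\rho_n-L|\leq3\varepsilon$ for all $n\geq m$ on the
whole of $[0,1]^{\Nat}\times N(r,0,\varepsilon)$. Moreover, the real
$c(\xi_n)$ of either model is the function $c\circ\xi_n$, because each
$c_m$ is computed pointwise and $|c-c_m|\leq2^{-m}$.

\begin{lemma}\label{lem:NoWitness}
Let $O$ be a nonempty open subset of the space $X_\alpha$, with the
subspace topology. None of the following exists:
\begin{enumerate}
\item\label{it:W1} locally constant functions $q_k\colon O\to\Rat$
  converging pointwise to $\xi_0$;
\item\label{it:W2} locally constant functions $q_k\colon O\to\Rat$ with
  $|L-q_k|\leq2^{-k}$ for all $k$;
\item\label{it:W3} a continuous function $\eta\colon O\to[0,1]$ which
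  differs from every $c\circ\xi_n$ at every point of $O$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:Alpha}, we may assume that $O$ is a product
$V\times N(r,m,2\delta)$, where $V$ is a nonempty basic open box in
$[0,1]^{\Nat}$, and that the functions are continuous for the original
topology. Fix $x\in V$.
\smallskip

\noindent\ref{it:W1}. Let the coordinate $x_0$ range over a
nondegenerate interval, keeping the other coordinates and $r$ fixed.
Each $q_k$ is constant along this segment, whereas $\xi_0$ is not.
\smallskip

\noindent\ref{it:W2}. Apply Lemma~\ref{lem:Erdos} to $q_k(x,\cdot)$. We
obtain $\delta\leq2\cdot2^{-k}$ for every $k$, which is absurd.
\smallskip

\noindent\ref{it:W3}. Choose $n$ such that $V$ does not constrain the
$n$-th coordinate, and let $x_n$ range over $[0,1]$. The continuous
function $\eta-c\circ\xi_n$ is nonnegative at $x_n=0$ and nonpositive at
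$x_n=1$. Hence it vanishes somewhere.
\end{proof}

\begin{theorem}\label{thm:Refutation}
The model over $X_\alpha$ validates $\IZF+\EUC+\FAN$ together with the
following statements.
\begin{enumerate}
\item\label{it:R1} Some Dedekind real is not the limit of any sequence
  of rationals.
\item\label{it:R2} There are Cauchy reals $y_k$ $(k\in\Nat)$ and a real
  $y\notin\RC$ such that $|y-y_k|\leq2^{-k}$ for all $k$.
\item\label{it:R3} Some Cauchy sequence of rationals has a limit outside
  $\RC$, and hence has no modulus.
\item\label{it:R4} There is a sequence of Cauchy reals such that no real
  in $[0,1]$ is apart from all of its terms.
\end{enumerate}
\end{theorem}
\begin{proof}
The theory is valid by (T1) and Theorem~\ref{thm:Model}. If an
existential statement has a nonempty truth value, then it has a witness
over some nonempty $\alpha$-open set. By (T2), the three items of
Lemma~\ref{lem:NoWitness} therefore show that the following have empty
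truth value: ``$\xi_0$ is a limit of rationals'', ``$L\in\RC$'', and
``some real in $[0,1]$ is apart from every $c(\xi_n)$''. This proves
\ref{it:R1} and \ref{it:R3}. It also proves \ref{it:R4}, since the reals
$c(\xi_n)$ are Cauchy by Lemma~\ref{lem:Staircase}. Item~\ref{it:R2}
follows from item~\ref{it:R1} and Theorem~\ref{thm:Limit}.
\end{proof}

\begin{theorem}\label{thm:Independence}
If $\mathrm{ZF}$ is consistent, then $\IZF+\WCC+\FAN+\MP$ proves none of
$\CD$, $\COM$, $\MOD$, and $\CAN$.
\end{theorem}
\begin{proof}
This theory is valid over $X^+$ by (T1) and Proposition~\ref{prop:MP}.
Suppose that $\CD$, $\MOD$, or $\CAN$ were valid as well, and apply it
to $\xi_0$, to $(\rho_n)_{n\in\Nat}$, or to $(c(\xi_n))_{n\in\Nat}$,
respectively. Any point $(p,0)$ would then have a neighbourhood
$O\times\Bin$ carrying functions as in item~\ref{it:W1}, \ref{it:W2}, or
\ref{it:W3} of Lemma~\ref{lem:NoWitness}. Their restrictions to
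$O\times\{0\}$ contradict that lemma. The case of $\COM$ follows by
Corollary~\ref{cor:Completion}.
\end{proof}

By Proposition~\ref{prop:LLPO}, $\MP$ cannot be replaced with $\LLPO$ as
far as $\CD$ and $\COM$ are concerned. Note also that countable choice
for subsets of $\Bin$ implies $\CD$: one chooses an alternative in (R1)
for all $p<q$ at once. Hence $\WCC$ does not imply this form of choice.

Finally, we determine for which functions the conclusion of
Lemma~\ref{lem:Staircase} holds. A continuous function
$f\colon[0,1]\to\Real$ of the metatheory acts on the reals of every
topological model by composition.

\begin{theorem}\label{thm:Optimal}
For a continuous function $f\colon[0,1]\to\Real$, the following are
equivalent.
\begin{enumerate}
\item\label{it:O1} Every topological model of $\WCC$ validates
  $\forall y\in[0,1]\,(f(y)\in\RC)$.
\item\label{it:O2} Every nondegenerate subinterval of $[0,1]$ has a
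  nondegenerate subinterval on which $f$ is constant.
\end{enumerate}
\end{theorem}
\begin{proof}
$(\ref{it:O1}\Rightarrow\ref{it:O2})$ The model over $[0,1]_\alpha$
validates $\WCC$ by Theorem~\ref{thm:Model}. Apply \ref{it:O1} to the
real given by the identity function. By Lemma~\ref{lem:Alpha}, every
nondegenerate interval contains an open interval on which $f$ is a limit
of locally constant functions. On this interval, $f$ is constant.
\smallskip

\noindent$(\ref{it:O2}\Rightarrow\ref{it:O1})$ In the metatheory, choose
a Cantor scheme such that each $G_s$ lies in the middle third of $C_s$
and $f$ is constant on the closure of $G_s$. By
Lemma~\ref{lem:Geometry}(\ref{it:Outside}), $f$ takes the same values on
$J_s\cap[0,1]$ as on $C_s$. Since $f$ is uniformly continuous, there are
numbers $n_k$ and rationals $q_{k,s}$ $(|s|=n_k)$ such that
$|f-q_{k,s}|\leq2^{-k}$ on $J_s\cap[0,1]$. By (T2), every topological
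model validates
\[
  \forall y\in[0,1]\,
  \bigl(y\in J_s\rightarrow|f(y)-q_{k,s}|\leq2^{-k}\bigr)
\]
for these $k$ and $s$. In a model of $\WCC$, take $\gamma$ for $y$ as in
Proposition~\ref{prop:Path}. The sequence
$(q_{k,\overline{\gamma}n_k})_{k\in\Nat}$ shows that $f(y)\in\RC$.
\end{proof}

\end{document}
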